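\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hD}{\hat{D}}
\newcommand{\DB}{\hat{D}^+_{\hat{B}}}

\begin{document}

\title[A short proof of the $\ZZ_2$-valued gluing formula]{A short proof of the gluing formula for the $\ZZ_2$-valued index of odd symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

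\begin{abstract}
Braverman, Haj Saeedi Sadegh and Yan proved that the $\ZZ_2$-valued index of an odd symmetric Dirac-type operator does not change when the manifold is cut along an invariant hypersurface and Atiyah--Patodi--Singer conditions are imposed. We give a short proof which involves no deformation. The two kernels are assembled into the kernel of one bounded operator on the hypersurface. This operator is alternating by Green's formula, and the theorem reduces to the fact that an alternating matrix has even rank. We also recover the formula for a separating hypersurface, and show that its cohomological version requires an eta-invariant term.
\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}

The parity of the dimension of a kernel entered index theory with the work of Atiyah and Singer on skew-adjoint Fredholm operators, \cite{AS}. One of their invariants can be described as follows, cf. \cite{SB}. Let $\tau$ be an anti-unitary operator on a Hilbert space with $\tau^2=-1$. A Fredholm operator $D$ with $\tau D\tau^{-1}=D^*$ is said to be \emph{odd symmetric}, and its \emph{$\tau$-index} is
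\[
    \ind_\tau D\ :=\ \dim\ker D \mod 2.
\]
Braverman and Haj Saeedi Sadegh, \cite{BS}, studied this invariant for elliptic operators on manifolds with an involution.

Let $D$ be an odd symmetric graded Dirac-type operator on a closed manifold $M$ with an involution, and let $N\subset M$ be an invariant hypersurface whose two sides are exchanged. Cut $M$ along $N$. Impose the Atiyah--Patodi--Singer (APS) condition on one copy of $N$ and the dual APS condition on the other, and call the resulting operator $\DB$. The main result of Braverman, Haj Saeedi Sadegh and Yan, \cite[Theorem~4.8]{BSY}, is the Splitting Theorem
\begin{equation}\label{E:Isplitting}
    \ind_\tau D^+\ =\ \ind_\tau \DB.
\end{equation}
Their proof adapts that of the $\ZZ$-valued theorem in \cite{BB}. It joins the two problems by a path of elliptic boundary conditions and transports the operators to a common domain by means of an extension map. This destroys the symmetry, so a spectral perturbation argument with graph-norm adjoints and Kramers' degeneracy is needed to control the parity along the path. More recently, Fries, \cite{Fries}, sketched an approach to splitting theorems in connection with a relative index theorem, and mentioned the $\ZZ_2$-valued case.

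In this note we prove \eqref{E:Isplitting} by comparing the two kernels directly. As in \cite{BSY}, the hypersurface need not separate $M$, and no product structure is assumed.

Here is the idea. A solution $u$ of $D^+u=0$ on the cut manifold has two boundary values $u_1,u_2$ on $N$. Let $P$ be the non-negative spectral projection of the boundary operator, let $Q=1-P$, and set
\[
    ju\ :=\ u_1-u_2,\qquad bu\ :=\ Pu_1+Qu_2.
\]
Then $\ker j=\ker D^+$ and $\ker b=\ker\DB$. The symmetry gives a symplectic form $\omega$ on sections over $N$, and Green's formula gives $\omega(ju,bu)=0$. Suppose for a moment that $D$ is invertible. Then so is $j$, and $T=bj^{-1}$ is alternating with respect to $\omega$. It differs by a compact operator from the invertible alternating operator $P-Q$, which forces $\dim\ker T$ to be even. In general we insert two projections into the definition of $T$ and find that
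\[
    \dim\ker T\ =\ \dim\ker D^+\ +\ \dim\ker\DB\ -\ 2\dim(\ker j\cap\ker b).
\]
The left-hand side is still even, and \eqref{E:Isplitting} follows.

The proof, given in Section~\ref{S:splitting}, uses the trace theorem, Green's formula, Rellich's lemma, elliptic theory on closed manifolds, and Riesz's theorem on compact operators. It needs no intermediate boundary conditions and no stability property of the $\tau$-index. The theory of boundary value problems is used only to set up the statement, in Section~\ref{S:setting}. In Section~\ref{S:separating} we deduce the formula of \cite{BSY} for a separating hypersurface and correct its cohomological version.

The ingredients have classical sources. Reducing an index problem to a jump problem on a hypersurface is the method of Bojarski, \cite{Boj}, see also \cite{BW}. Obtaining the parity of a space of solutions from an isotropy relation is an idea of Mumford, \cite{Mum}. Lemma~\ref{L:compact} expresses the familiar fact that the Calder\'on projection is a compact perturbation of the APS projection, cf. \cite{BW}. Lemma~\ref{L:parity} is a Banach space version of a result of Schulz-Baldes, \cite[Proposition~3]{SB}. Both lemmas are proved below.

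%------------------------------------------------------------
\section{Odd symmetric boundary value problems}\label{S:setting}

In this section we fix the notation, mostly following \cite{BSY}, and define the operator $\DB$. All $L^2$-scalar products are denoted by $(\cdot,\cdot)$ and are linear in the first argument.

\subsection{An odd symmetric Dirac-type operator}\label{SS:Dirac}
Let $M$ be a closed Riemannian manifold with an isometric involution $\theta^M$. Let $E=E^+\oplus E^-$ be a graded Dirac bundle over $M$ with Clifford multiplication $c$. We assume that $E$ is \emph{graded quaternionic}: $\theta^M$ lifts to a fiberwise anti-unitary map $\theta^E$ which exchanges $E^+$ and $E^-$ and has square $-1$. Then $(\tau u)(x):=\theta^Eu(\theta^Mx)$ is an anti-unitary operator on sections, and $\tau^2=-1$.

Let $D$ be a formally self-adjoint Dirac-type operator on $E$ which reverses the grading and commutes with $\tau$. Its components $D^\pm$ satisfy $\tau D^+\tau^{-1}=D^-=(D^+)^*$, so $D^+$ is odd symmetric.

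\subsection{An invariant hypersurface}\label{SS:hypersurface}
Let $N\subset M$ be a closed hypersurface with a collar $(-r,r)\times N$ on which $\theta^M(t,y)=(-t,\theta^My)$. On the collar we write
\begin{equation}\label{E:adapted}
    D\ =\ c(dt)\big(\p_t+A+R_t\big).
\end{equation}
Here the \emph{adapted operator} $A=A^+\oplus A^-$ is a self-adjoint first-order elliptic differential operator on $N$, and $R_t$ is a smooth family of differential operators on $N$ of order at most one, with $R_0$ of order zero. Such a representation exists, for example, when $t$ is the signed distance to $N$, \cite[Lemma~4.1]{BB}.

Let $\gamma:=c(dt/|dt|)$ on $N$, so that $\gamma^*=-\gamma$ and $\gamma^2=-1$. Since $c(dt)=[D,t]$ and $\tau t=-t\tau$, we have
\begin{equation}\label{E:taugamma}
    \tau\gamma\ =\ -\gamma\tau.
\end{equation}
Set $\cH:=H^{1/2}(N,E^+)$, with the norm given by $\|f\|_{L^2}^2+\||A|^{1/2}f\|_{L^2}^2$. Let $P,Q:\cH\to\cH$ be the spectral projections of $A^+$ for the intervals $[0,\infty)$ and $(-\infty,0)$, respectively.

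\subsection{The boundary value problem on the cut manifold}\label{SS:cut}
Let $\hM$ be the manifold obtained by cutting $M$ along $N$, and let $\hD$ be the operator induced by $D$. We keep the notation $E$ and $\tau$ on $\hM$. A section $u\in H^1(\hM,E^+)$ has a trace $u_1\in\cH$ from the side $t>0$ and a trace $u_2\in\cH$ from the side $t<0$. By the trace theorem, the map $u\mapsto(u_1,u_2)$ is bounded and onto $\cH\oplus\cH$, and $u\in H^1(M,E^+)$ if and only if $u_1=u_2$. As $\theta^M$ exchanges the two sides,
\begin{equation}\label{E:tautraces}
    (\tau u)_1\ =\ \tau u_2,\qquad (\tau u)_2\ =\ \tau u_1.
\end{equation}

The boundary condition $\hat B:=Q\cH\oplus P\cH$ is the APS condition on the first side and the dual APS condition on the second. It defines the restriction $\DB$ of $\hD^+$ to
\begin{equation}\label{E:domain}
    \dom\DB\ :=\ \big\{\,u\in H^1(\hM,E^+):\ Pu_1=0,\ Qu_2=0\,\big\}.
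\end{equation}
By \cite[Theorems~1.7 and 1.18, Example~1.16(a)]{BB}, this operator is Fredholm, and its domain does not change if $H^1$ is replaced by the maximal domain of $\hD^+$. Thus it is the operator considered in \cite{BSY}.

\begin{lemma}\label{L:odd}
The operator $\DB$ is odd symmetric whenever
\begin{equation}\label{E:goodA}
    \tau A\ =\ -A\tau,\qquad c(dt)A\ =\ -Ac(dt).
\end{equation}
If $t$ is the signed distance to $N$, then an adapted operator satisfying \eqref{E:goodA} exists.
\end{lemma}

\begin{proof}
By \eqref{E:goodA}, the function $|dt|^2=-c(dt)^2$ commutes with $A$, so it is locally constant on $N$. Rescaling $t$ and $A$, which does not change $P$, we may assume that it equals $1$ on $N$. By \cite[Example~1.16(a)]{BB}, the adjoint of $\DB$ is $\hD^-$ acting on the $H^1$-sections $w$ with $w_1\in\gamma P\cH$ and $w_2\in\gamma Q\cH$. Both $\gamma$ and $\tau$ anti-commute with $A$, so $\gamma P\cH=\tau P\cH$ and $\gamma Q\cH=\tau Q\cH$. By \eqref{E:tautraces}, the adjoint is therefore $\tau\DB\tau^{-1}$.

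For the last claim, average any adapted operator over the commuting involutions $A\mapsto-\tau A\tau^{-1}$ and $A\mapsto-\gamma A\gamma^{-1}$. They preserve self-adjointness and the grading. They also preserve the principal symbol, the first because $\tau$ commutes with \eqref{E:adapted}, the second by the Clifford relations.
\end{proof}

\begin{remark}
Conditions \eqref{E:goodA} describe the setting of \cite{BSY}. The first is assumed there explicitly. The second is used there to identify the adjoint of the APS condition with the dual APS condition. Both hold when all structures are products near $N$ and $R_t=0$. In the next section we assume only that $\DB$ is odd symmetric, that is, that the right-hand side of \eqref{E:Isplitting} is defined.
\end{remark}

%------------------------------------------------------------
\section{The Splitting Theorem}\label{S:splitting}

This section contains the statement and the proof of the main result.

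\begin{theorem}\label{T:splitting}
Let $D$, $N$ and $A$ be as in Sections~\ref{SS:Dirac} and \ref{SS:hypersurface}. Assume that $\DB$ is odd symmetric, as is the case under \eqref{E:goodA}. Then
\[
    \ind_\tau D^+\ =\ \ind_\tau\DB.
\]
\end{theorem}

We begin with the lemma that produces an even number.

\begin{lemma}\label{L:parity}
Let $\omega$ be a non-degenerate bilinear form on a Banach space $\cH$. Let $F$ and $T$ be bounded operators on $\cH$ such that $\omega(f,Ff)=\omega(f,Tf)=0$ for all $f$. If $F$ is invertible and $T-F$ is compact, then $\dim\ker T$ is finite and even.
\end{lemma}

Here non-degenerate means only that no non-zero vector is $\omega$-orthogonal to all of $\cH$.

\begin{proof}
Set $X:=F^{-1}T$ and $\Omega(f,g):=\omega(f,Fg)$. The form $\Omega$ is non-degenerate. Both $\Omega(f,g)$ and $\Omega(f,Xg)$ are alternating, so $\Omega(Xf,g)=\Omega(f,Xg)$.

Since $X-1$ is compact, Riesz's theorem gives $n\ge1$ such that $K:=\ker X^n$ is finite-dimensional and $\cH=K\oplus X^n\cH$. The summands are $\Omega$-orthogonal, so $\Omega$ is non-degenerate on $K$. Hence, on $K$, the alternating forms $\Omega(f,g)$ and $\Omega(f,Xg)$ have ranks $\dim K$ and $\dim K-\dim\ker T$. Both ranks are even.
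\end{proof}

\subsection{The space of solutions}\label{SS:solutions}
Let $\cV:=\{u\in H^1(\hM,E^+):\hD u=0\}$. It is a Hilbert space with the $H^1$-norm. Define bounded operators $j,b:\cV\to\cH$ by
\[
    ju\ :=\ u_1-u_2,\qquad bu\ :=\ Pu_1+Qu_2\ =\ u_2+Pju.
\]
By Section~\ref{SS:cut},
\begin{equation}\label{E:kernels}
    \ker j\ =\ \ker D^+,\qquad \ker b\ =\ \ker\DB.
\end{equation}
For $k\in\ker j$ we have $bk=k|_N$. We denote by $Z:=b(\ker j)\subset\cH$ the finite-dimensional space of these restrictions. We also set $F:=P-Q=2P-1$, so that $F^2=1$.

\subsection{Green's formula}\label{SS:Green}
The operator $\sigma:=\tau\gamma$ preserves $\cH$, is anti-unitary for the $L^2$-product, and satisfies $\sigma^2=-1$ by \eqref{E:taugamma}. Consider the bilinear form
\[
    \omega(f,g)\ :=\ (f,\sigma g)\ =\ (\gamma f,\tau g),\qquad f,g\in\cH.
\]
It is alternating, since $(f,\sigma g)=(\sigma^2g,\sigma f)=-(g,\sigma f)$. It is non-degenerate, since $\omega(f,\sigma f)=-\|f\|^2_{L^2}$.

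For $H^1$-sections on $\hM$, Green's formula reads $(\hD u,w)-(u,\hD w)=(\gamma u_2,w_2)-(\gamma u_1,w_1)$. Taking $w=\tau v$ and using \eqref{E:tautraces}, we get
\begin{equation}\label{E:Green}
    (\hD u,\tau v)-(u,\tau\hD v)\ =\ \omega(u_2,v_1)-\omega(u_1,v_2),
    \qquad u,v\in H^1(\hM,E^+).
\end{equation}

Since $\DB$ is odd symmetric, the left-hand side vanishes for $u,v\in\dom\DB$. Choosing $u$ with traces $0,Pf$ and $v$ with traces $Qf,0$, we find $\omega(Pf,Qf)=0$. Hence
\begin{equation}\label{E:Falt}
    \omega(f,Pf)\ =\ \omega(f,Ff)\ =\ 0,\qquad f\in\cH.
\end{equation}
The left-hand side of \eqref{E:Green} also vanishes for $u=v\in\cV$, which gives $\omega(u_1,u_2)=0$. Hence
\begin{equation}\label{E:key}
    \omega(ju,bu)\ =\ \omega(u_1-u_2,u_2)+\omega(ju,Pju)\ =\ 0,\qquad u\in\cV.
\end{equation}

\begin{lemma}\label{L:jump}
The image of $j$ is the $L^2$-orthogonal complement of $\sigma Z$ in $\cH$.
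\end{lemma}

\begin{proof}
Given $f\in\cH$, choose $u\in H^1(\hM,E^+)$ with $u_1-u_2=f$. This choice is unique up to $H^1(M,E^+)$. Thus $f\in j(\cV)$ if and only if $\hD u$ lies in the image of $D^+:H^1(M,E^+)\to L^2(M,E^-)$. Since $M$ is closed, this image is the orthogonal complement of $\ker D^-=\tau\ker D^+$. Finally, for $k\in\ker D^+$, formula \eqref{E:Green} gives $(\hD u,\tau k)=-\big(f,\sigma(k|_N)\big)$.
\end{proof}

\begin{lemma}\label{L:compact}
The operator $b-Fj:\cV\to\cH$ is compact.
\end{lemma}

\begin{proof}
We have $(b-Fj)u=Qu_1+Pu_2$. If $\lambda\le0$ and $h$ is an $H^1$-function with compact support in $[0,r)$, then
\[
    \int_0^r|h'+\lambda h|^2\,dt\ =\ \int_0^r\big(|h'|^2+\lambda^2|h|^2\big)\,dt-\lambda|h(0)|^2\ \ge\ |\lambda|\,|h(0)|^2.
\]
Let $0<\delta<r/2$, and let $\chi:[0,r)\to[0,1]$ be a smooth function supported in $[0,\delta]$ with $\chi(0)=1$. For $u\in\cV$, expand $\chi u$ in eigensections of $A^+$ and apply the inequality to the coefficients with negative eigenvalues. Together with \eqref{E:adapted}, this gives
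\[
    \big\||A|^{1/2}Qu_1\big\|_{L^2}\ \le\ \big\|(\p_t+A)(\chi u)\big\|_{L^2}
    \ =\ \big\|\chi'u-\chi R_tu\big\|_{L^2}
    \ \le\ C\delta\,\|u\|_{H^1}+C_\delta\,\|u\|_{L^2}.
\]
The two middle norms are taken on $[0,r)\times N$ with the product measure. The constant $C$ is independent of $\delta$, because the first-order coefficients of $R_t$ are $O(t)$.

Let $u$ run through a sequence converging weakly to zero in $\cV$. It is bounded in $H^1$, and by Rellich's lemma $u\to0$ in $L^2(\hM)$ and $u_1\to0$ in $L^2(N)$. As $\delta$ is arbitrary, $Qu_1\to0$ in $\cH$. The same argument with $-t,-A,P$ in place of $t,A,Q$ shows that $Pu_2\to0$ in $\cH$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:splitting}}\label{SS:proof}
Let $\Pi,\pi:\cH\to\cH$ be the $L^2$-orthogonal projections with kernels $Z$ and $\sigma Z$, respectively. They differ from the identity by bounded operators of finite rank, and $\sigma\Pi=\pi\sigma$. By Lemma~\ref{L:jump}, $j:\cV\to\pi\cH$ is a bounded surjection of Hilbert spaces, so it has a bounded right inverse $G$. Define
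\[
    T\ :=\ \Pi\,b\,G\,\pi:\ \cH\ \to\ \cH.
\]
Since $T=\Pi F\pi+\Pi(b-Fj)G\pi$, Lemma~\ref{L:compact} shows that $T-F$ is compact. For $f\in\cH$ and $u:=G\pi f$ we have, by \eqref{E:key},
\[
    \omega(f,Tf)\ =\ (f,\sigma\Pi bu)\ =\ (\pi f,\sigma bu)\ =\ \omega(ju,bu)\ =\ 0.
\]
In view of \eqref{E:Falt}, Lemma~\ref{L:parity} applies, and $\dim\ker T$ is even.

It remains to compute $\ker T$. We have $\cH=\sigma Z\oplus\pi\cH$, and $T$ vanishes on $\sigma Z$. For $f\in\pi\cH$, the equation $Tf=0$ means that $bGf\in Z$, that is, $b(Gf+k)=0$ for some $k\in\ker j$. Since $j^{-1}(f)=Gf+\ker j$, this says that $f\in j(\ker b)$. Therefore
\[
    \ker T\ =\ \sigma\,b(\ker j)\ \oplus\ j(\ker b).
\]
With $d:=\dim(\ker j\cap\ker b)$, we conclude that the number
\[
    \dim\ker T\ =\ (\dim\ker j-d)+(\dim\ker b-d)
\]
is even. By \eqref{E:kernels}, $\dim\ker D^+$ and $\dim\ker\DB$ have the same parity. \hfill$\square$

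%------------------------------------------------------------
\section{The case of a separating hypersurface}\label{S:separating}

In this section we assume that $N$ divides $M$ into two parts, $M=M_1\sqcup_NM_2$, with $\theta^M(M_1)=M_2$. We take $t\ge0$ on the side of $M_1$ and choose $A$ satisfying \eqref{E:goodA}. The restrictions $D_1$ and $D_2$ of $D$ to the two parts have adapted operators $A$ and $-A$. Let $(D_1)^+_{APS}$ and $(D_2)^+_{APS}$ be the corresponding APS problems. We recover \cite[Theorem~5.3]{BSY} by the argument given there.

\begin{theorem}\label{T:separating}
Modulo $2$, we have
\[
    \ind_\tau D^+\ \equiv\ \ind(D_1)^+_{APS}\ \equiv\ \ind(D_2)^+_{APS}.
\]
\end{theorem}

\begin{proof}
Over $\hM=M_1\sqcup M_2$ we have $\DB=L_1\oplus L_2$, where $L_1=(D_1)^+_{APS}$. This operator is odd symmetric and $\tau$ exchanges the two parts, so $\tau L_2\tau^{-1}=L_1^*$. By Theorem~\ref{T:splitting},
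\[
    \ind_\tau D^+\ \equiv\ \dim\ker L_1+\dim\ker L_1^*\ \equiv\ \ind L_1.
\]
Replacing $t,A$ by $-t,-A$ preserves \eqref{E:goodA} and gives the statement for $M_2$.
\end{proof}

\subsection{The product case}\label{SS:product}
Suppose that all structures are products near $N$ and $R_t=0$. Let $\alpha_D$ be the local index density of $D^+$. For the Dirac operator of a Clifford connection on an oriented even-dimensional manifold, it is the top-degree part of $\hat A(TM)\ch(E/S)$. The APS theorem, \cite[Theorem~3.10]{APS}, states that $\ind(D_1)^+_{APS}$ equals the right-hand side of the next formula. Hence Theorem~\ref{T:separating} gives
\begin{equation}\label{E:cohomological}
    \ind_\tau D^+\ \equiv\ \int_{M_1}\alpha_D\ -\ \frac{\eta(A^+)+\dim\ker A^+}{2}\mod 2.
\end{equation}

\begin{remark}
In \cite[Theorem~5.5 and Corollary~5.6]{BSY}, this formula appears without $\eta(A^+)$, and it is deduced that the integral is an integer. The relation $\tau A\tau^{-1}=-A$ does give $\eta(A^+)+\eta(A^-)=0$. But it does not force $\eta(A^+)$ to vanish, and the following example shows that this term is needed.

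Let $M=(\RR/2\pi\ZZ)^2$, $\theta^M(x,y)=(-x,-y)$, and $M_1=\{0\le x\le\pi\}$. Let $a(x)$ be a smooth, real, even, $2\pi$-periodic function equal to $1/4$ near $0$ and to $1/2$ near $\pi$. On the trivial bundles $E^\pm=M\times\CC^2$ set
\[
    D^\pm\ :=\ \pm\p_x-i\p_y+a(x),\qquad
    \theta^E\ :=\ \begin{pmatrix}0&J\\J&0\end{pmatrix},
\]
where $J$ is an anti-unitary operator on $\CC^2$ with $J^2=-1$. Then $D$ is the Dirac operator twisted by the connection $d+ia(x)\,dy$ on $\CC^2$. It commutes with $\tau$ and is a product near $N=\p M_1$. Moreover, $\ker A^+=0$, while
\[
    \Big|\int_{M_1}\hat A(TM)\ch(E/S)\Big|\ =\ 2\big(a(\pi)-a(0)\big)\ =\ \frac12.
\]
Here $\eta(A^+)=1$, which makes the right-hand side of \eqref{E:cohomological} an integer.
\end{remark}

%------------------------------------------------------------
\end{document}
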